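\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Rh}{{\widehat{\mathbb{R}}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbb{E}^x}
\newcommand{\p}{\mathbb{P}}
\newcommand{\px}{\mathbb{P}^x}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional Dirichlet problems on open sets]{Killed Feller generators and fractional Dirichlet problems on arbitrary open sets}
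\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the space-time fractional Dirichlet problem of a Feller process on an open set to be well posed. On every open set, we describe the generator of the killed process in terms of smooth functions, assuming only uniqueness for the martingale problem, and we show that this assumption is necessary. Smooth functions form a core for every killed L\'evy process that is Feller, but not for every killed Feller process. The applications answer two questions of Baeumer, Luks and Meerschaert.
\end{abstract}

\maketitle

\section{Introduction}
Equations of the form $\partial_t^\beta v=Lv$, with a Caputo derivative in time and a nonlocal Markov generator $L$ in space, model particles that are trapped for long periods and travel by long jumps. To pose such an equation on an open set $\Omega\subset\Rd$ with zero exterior data, one must decide whether the process killed outside $\Omega$ has a Feller semigroup, and identify its generator $L_\Omega$. Baeumer, Luks and Meerschaert \cite[Theorem 2.7]{BLM} identified $L_\Omega$ as the closure of the integro-differential formula for $L$, where functions converge uniformly and their images converge uniformly on compacta. They assume that the process is doubly Feller, that $\Omega$ is a bounded regular domain, and that the twice differentiable functions are a core for $L$.

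In this paper we remove all three assumptions. For every Feller process and every open set, Theorem \ref{thm:Feller} gives a boundary condition that is equivalent to the Feller property of the killed process. By Theorem \ref{thm:frac}, it is also equivalent to well-posedness of the fractional problem. Our main result, Theorem \ref{thm:main}, describes $L_\Omega$ on every open set whenever the test functions belong to the domain of $L$. It contains the theorem of \cite{BLM}, with no strong Feller property and no condition on $\Omega$. Without a core, it characterizes $L_\Omega$ by smooth sub- and supersolutions, and this is possible exactly when the martingale problem has locally unique solutions. For a class that includes all L\'evy processes, it improves convergence on compacta to uniform convergence. Two examples show that these three forms of the theorem are distinct. We also answer the question in \cite[Remark 2.8]{BLM}, whether the integral formula holds on the whole domain, and the well-posedness question for variable coefficients in \cite[Example 4.9]{BLM}.

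The Feller property on regular sets goes back to Chung \cite{Chung} for doubly Feller processes. It is enough that the resolvent be doubly Feller: see Kurniawaty et al.\ \cite{KKT} and the recent work of Kunze and Mui \cite{KM}, who localize generators by means of the Dynkin operator. Bena\"im et al.\ \cite{BCOV} treat degenerate diffusions whose boundary points are regular for the exterior, and Lumer \cite{Lumer} gave a barrier criterion for local operators. Our proofs adapt several known ideas: the convex duality of Fleming and Vermes \cite{FV}, Richberg's gluing by regularized maxima \cite{Richberg}, the penalization of Lewy and Stampacchia \cite{LS}, and the smoothing argument of Meyers and Serrin \cite{MS}. They use no transition densities.

\section{The killed generator on an open set}\label{sec2}
Let $X$ be a Feller process on $\Rd$, with semigroup $P_t$, resolvent $R_\lambda$ and generator $L$ on $C_0(\Rd)$. We realize $X$ on the one-point compactification $\Rh$, with cemetery $\infty$. It is c\`adl\`ag, strong Markov and quasi-left continuous. Throughout, $\Omega\subset\Rd$ is any nonempty open set. The space $C_0(\Omega)$ is the uniform closure of $C_c(\Omega)$, and its elements are extended by zero to $\Rh$. We put $C_0^k(\Omega)=C^k(\Omega)\cap C_0(\Omega)$, with no condition on the derivatives at the boundary. We write $\|u\|$ for the supremum norm, $\|u\|_K=\sup_K|u|$ for a set $K$, and $\|u\|_L=\|u\|+\|Lu\|$ for the graph norm.

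Let $\tau_\Omega=\inf\{t\geq0:X_t\notin\Omega\}$ and $T_K=\inf\{t\geq0:X_t\in K\}$, and define
\[
P_t^\Omega f(x)=\Ex[f(X_t);t<\tau_\Omega],\qquad R^\Omega_\lambda f=\int_0^\infty e^{-\lambda t}P_t^\Omega f\,dt .
\]
For $f,g\in C_0(\Omega)$, we write $f\in\D(L_\Omega)$ and $L_\Omega f=g$ if $(P_t^\Omega f-f)/t\to g$ uniformly as $t\searrow0$. This is the usual generator when $P_t^\Omega$ is a Feller semigroup, but the definition makes sense in general. Since $f(X_{\tau_\Omega})=0$, the strong Markov property gives, as in \cite{BLM},
\begin{equation}\label{eq:compare}
|P_tf(x)-P_t^\Omega f(x)|\leq\px(\tau_\Omega\leq t)\,\sup_{s\leq t}\|P_sf-f\|,\qquad f\in C_0(\Omega).
\end{equation}
In particular $\|P_t^\Omega f-f\|\to0$ for every $f\in C_0(\Omega)$.

We will approximate killing at $\tau_\Omega$ by killing at a large finite rate.

\begin{lemma}\label{lem:soft}
Let $\phi\in C_c(\Omega)$ with $0\leq\phi\leq1$, and put $S=\supp\phi$ and $V=1-\phi$. Let
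\[
P_t^mf(x)=\Ex\big[e^{-m\int_0^tV(X_s)ds}f(X_t)\big]
\]
be the Feller semigroup generated by the bounded perturbation $L-mV$. There are numbers $\eps_m\to0$ such that $|P_t^mf(x)|\leq\eps_m\|f\|$ for all $x\notin\Omega$, all $t\geq0$, and all continuous $f$ that vanish off $S$.
\end{lemma}

\begin{proof}
Since $V(X_s)=1$ for $s<T_S$, we can take $\eps_m=\sup_{x\notin\Omega}\Ex e^{-mT_S}$. Choose $\psi\in C_c(\Omega)$ with $\psi\geq I_S$. Then $u_m=mR_m\psi\to\psi$ uniformly, so for large $m$
\[
u_m(x)\geq\Ex[e^{-mT_S}u_m(X_{T_S})]\geq\tfrac12\Ex e^{-mT_S}.
\]
The left side tends to zero uniformly off $\Omega$.
\end{proof}

We call $\Omega$ \emph{admissible} if, for every compact $K\subset\Omega$ and every $z\in\partial\Omega$,
\[
h_K(x):=\Ex[e^{-T_K};T_K<\tau_\Omega]\to0\quad\text{as }x\to z .
\]
A particle that starts near the boundary need not leave $\Omega$. It only has to be unlikely to reach $K$ soon without leaving.

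\begin{theorem}\label{thm:Feller}
For any Feller process and any open set $\Omega$, the following are equivalent:
\begin{enumerate}
\item $P_t^\Omega$ is a Feller semigroup on $C_0(\Omega)$;
\item for some $g\in C_0(\Omega)$ that is strictly positive on $\Omega$, the function $R_1^\Omega g$ tends to zero at every point of $\partial\Omega$;
\item $\Omega$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Let $g\in C_0(\Omega)$ be strictly positive and $K\subset\Omega$ compact. By \eqref{eq:compare}, $c=\inf_KR_1^\Omega g$ is positive. The strong Markov property gives $c\,h_K\leq R_1^\Omega g\leq R_1g$. Hence (2) implies (3), and $h_K$ always vanishes at infinity.

Assume (3). Let $f\in C_c(\Omega)$ with $0\leq f\leq1$, let $K=\supp f$, and let $0<\eps<1$. There is an open set $U\subset\subset\Omega$ containing $K$ such that $h_K\leq\eps$ off $U$. Since $P_s^\Omega f\leq e^sh_K$, the strong Markov property at $\tau_U$ gives $P_t^\Omega f\leq P_t^Uf+e^t\eps$. Apply Lemma \ref{lem:soft} with $\phi=1$ on $U$, and use the strong Markov property at $\tau_\Omega$, to get
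\[
P_t^\Omega f-e^t\eps\leq P_t^Uf\leq P_t^mf\leq P_t^\Omega f+\eps_m\quad\text{on }\Rd.
\]
Thus $P_t^\Omega f$ is a uniform limit of functions in $C_0(\Rd)$. It vanishes off $\Omega$, so it lies in $C_0(\Omega)$. By linearity and density, $P_t^\Omega$ preserves $C_0(\Omega)$. It is strongly continuous by \eqref{eq:compare}.
\end{proof}

\begin{remark}\label{rem:regular}
For a Borel set $B\subset\Rd\setminus\Omega$, let $\varphi(x)=\Ex e^{-\sigma}$, where $\sigma=\inf\{t>0:X_t\in B\}$. Then $R_1^\Omega g\leq\|g\|(1-\varphi)$, so $\Omega$ is admissible if $\varphi$ is lower semicontinuous and equals one on $\partial\Omega$. If the resolvent is strong Feller, then $\varphi=\sup_\lambda\lambda R_{\lambda+1}\varphi$ is lower semicontinuous. This recovers the Feller property on regular sets from \cite{Chung,KKT,KM}. If $B$ is open, then $\varphi$ is lower semicontinuous for every Feller process, because $B$ can be detected at rational times and the finite dimensional laws are weakly continuous in $x$. Hence $\Omega$ is admissible whenever each boundary point is regular for $\Rd\setminus\bar\Omega$.
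\end{remark}

\emph{From now on we assume that $C_c^\infty(\Rd)\subset\D(L)$.} Then $L$ agrees on $C_c^\infty(\Rd)$ with
\begin{equation}\label{PDO}\begin{split}
L^pf(x)={}&-c(x)f(x)+l(x)\cdot\nabla f(x)+\tr\big(Q(x)\nabla^2f(x)\big)\\
&+\int_{y\neq0}\big(f(x+y)-f(x)-\nabla f(x)\cdot y\,I_{B_1}(y)\big)N(x,dy).
\end{split}\end{equation}
Here $B_1$ is the unit ball, $c\geq0$, $Q$ is positive semidefinite, $N$ is a positive kernel, and $c$, $l$, $Q$ and $\int(1\wedge|y|^2)N(\cdot,dy)$ are locally bounded \cite[Theorem 2.21 and Proposition 2.27]{BSW}. Hence, for $K$ compact and $W\supset K$ open,
\begin{equation}\label{eq:C2}
\|L^pu\|_K\leq C\big(\|u\|+\|\nabla u\|_W+\|\nabla^2u\|_W\big).
\end{equation}
By cutting off and mollifying, every $u\in C_0^2(\Omega)$ is therefore a uniform limit of $u_n\in C_c^\infty(\Omega)$ with $Lu_n\to L^pu$ uniformly on compacta in $\Omega$.

Write $L^\sharp f(x)=\lim_{t\searrow0}(P_tf(x)-f(x))/t$ when the limit exists. If $f\in C_0(\Rd)$ is $C^2$ near $x$, then $L^\sharp f(x)=L^pf(x)$; see \cite[Lemma 2.6]{BLM} and also \cite{KSch}. Finally, if $U$ is open, $\chi\in C_c^\infty(U)$ and $0\leq\chi\leq1$, then Dynkin's formula at $t\wedge\tau_U$ gives
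\begin{equation}\label{eq:exit}
\px(\tau_U\leq t)\leq1-\chi(x)+t\|L\chi\|,\qquad x\in\Rh .
\end{equation}

The next result extends \cite[Theorems 2.3 and 2.5]{BLM}. The proofs there invert $1-L_\Omega$, which need not be onto in our setting.

\begin{theorem}\label{thm:local}
For any open set $\Omega$ and any $f,g\in C_0(\Omega)$, the following are equivalent:
\begin{enumerate}
\item $f\in\D(L_\Omega)$ and $L_\Omega f=g$;
\item $L^\sharp f(x)=g(x)$ for every $x\in\Omega$;
\item there are $u_n\in\D(L)$ with $u_n\to f$ uniformly on $\Rd$ and $Lu_n\to g$ uniformly on compacta in $\Omega$;
\item $f(X_{t\wedge\tau_U})-\int_0^{t\wedge\tau_U}g(X_s)ds$ is a $\px$-martingale for every $x$ and every open $U\subset\subset\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:compare} and \eqref{eq:exit}, (1) implies (2). Assume (2), and fix a compact $K\subset\Omega$ and $\eps>0$. In Lemma \ref{lem:soft} take $\phi=1$ on $K\cup\{|f|+|g|\geq\eps\}$. Put
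\[
u=(1+mV-L)^{-1}\big(\phi(f-g)\big),\qquad w=f-u .
\]
For large $m$, the lemma gives $|w|\leq\eps$ off $\Omega$. On $\Omega$ we have
\begin{equation}\label{eq:w}
(1+mV)w-L^\sharp w=mVf+V(f-g),
\end{equation}
and the right side is at most $(1+mV)\eps$ in absolute value. If $w$ attains a positive global maximum at $x\in\Omega$, then $L^\sharp w(x)\leq0$, so $w(x)\leq\eps$. The same applies to $-w$. Hence $\|w\|\leq\eps$. On $K$, equation \eqref{eq:w} reads $g-Lu=w$. This proves (3).

Dynkin's martingales for the $u_n$ give (4) in the limit. Assume (4), and exhaust $\Omega$ by open sets $U_k\subset\subset U_{k+1}$. By quasi-left continuity, $\tau_{U_k}\uparrow\tau_\Omega$ and $X_{t\wedge\tau_{U_k}}\to X_{t\wedge\tau_\Omega}$ almost surely. Therefore
\begin{equation}\label{eq:dynkin}
P_t^\Omega f-f=\int_0^tP_s^\Omega g\,ds .
\end{equation}
Since $\|P_s^\Omega g-g\|\to0$, we obtain (1).
\end{proof}

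It follows from \eqref{eq:dynkin} that $L_\Omega$ is closed, and that
\begin{equation}\label{eq:res}
f=R_\lambda^\Omega(\lambda f-L_\Omega f),\qquad f\in\D(L_\Omega),\ \lambda>0 .
\end{equation}

Next we ask how $L_\Omega$ can be recovered from the formula \eqref{PDO}. Let $\A=C_c^\infty(\Rd)+\R\subset C(\Rh)$ and $Au=L(u-u(\infty))$. A \emph{solution of the martingale problem} is a c\`adl\`ag process $Y$ in $\Rh$ such that $u(Y_t)-\int_0^tAu(Y_s)ds$ is a martingale for every $u\in\A$. We consider three conditions, none of which involves $\Omega$.
\begin{itemize}
\item[(U)] For every bounded open $U$, every solution stopped on leaving $U$ has the law of $X_{\cdot\wedge\tau_U}$ with the same initial distribution.
\item[(C)] Every $u\in\D(L)$ is a uniform limit of $u_n\in C_c^\infty(\Rd)$ with $Lu_n\to Lu$ uniformly on compacta.
\item[(M)] $\psi u\in\D(L)$ for all $\psi\in C_c^\infty(\Rd)$ and $u\in\D(L)$.
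\end{itemize}
Condition (U) holds whenever the martingale problem is well posed \cite[Theorem 4.6.1]{EK}. By \eqref{eq:C2}, condition (C) follows from the core assumption in \cite{BLM}.

We need the discounted form of Echeverr\'ia's theorem, due to Bhatt and Borkar \cite{BB} and Kurtz and Stockbridge \cite{KSt}. It applies because $\Rh$ is a compact metric space, $\A$ is a dense subalgebra of $C(\Rh)$, $A1=0$, and $A$ satisfies the positive maximum principle. It states that if $\lambda>0$, and $\nu$ and $\lambda\mu$ are probability measures on $\Rh$ with
\begin{equation}\label{eq:occ}
\int(\lambda u-Au)\,d\mu=\int u\,d\nu\quad\text{for all }u\in\A,
\end{equation}
then $\mu=\int_0^\infty e^{-\lambda t}\,\p(Y_t\in\cdot)\,dt$ for some solution $Y$ with initial law $\nu$.

\begin{lemma}\label{lem:sub}
Assume {\rm(U)}. For every $f\in\D(L)$, compact $K\subset\Rd$ and $\eps>0$, there is $u\in\A$ with $\|u-f\|\leq\eps$ and $Au\geq Lf-\eps$ on $K$.
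\end{lemma}

\begin{proof}
Put $h=\lambda f-Lf$ and
\[
\delta_\lambda=\inf\big\{2\|f-v\|+\lambda^{-1}\|Lf-Lv\|:v\in C_c^\infty(\Rd)\big\}.
\]
Then $\delta_\lambda\to0$ as $\lambda\to\infty$. Choose a bounded open $U\supset K$ and $\chi\in C_c^\infty(U)$ with $I_K\leq\chi\leq1$, and set
\[
\eta=\delta_\lambda\big(1-\chi+\lambda^{-1}\|L\chi\|\big)+\lambda^{-2}.
\]
Let $Y$ be a solution with initial law $\nu$, and let $\tau$ be its exit time from $U$. For $v\in C_c^\infty(\Rd)$, optional stopping gives $\E[e^{-\lambda\tau}v(Y_\tau)]=\E\int_\tau^\infty e^{-\lambda t}(\lambda v-Lv)(Y_t)dt$. Hence
\[
\E\int_\tau^\infty e^{-\lambda t}h(Y_t)\,dt\geq\E[e^{-\lambda\tau}f(Y_\tau)]-\delta_\lambda\E e^{-\lambda\tau}.
\]
By (U), both Dynkin's formula for $f$ and the bound \eqref{eq:exit} apply to $Y$ up to time $\tau$. Therefore
\begin{equation}\label{eq:lower}
\E\int_0^\infty e^{-\lambda t}h(Y_t)\,dt\geq\int f\,d\nu-\delta_\lambda\E e^{-\lambda\tau}>\int(f-\eta)\,d\nu .
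\end{equation}

We claim that some $u\in\A$ satisfies $u>f-\eta$ and $\lambda u-Au<h$ on $\Rh$. Otherwise the subspace $\{(u,\lambda u-Au):u\in\A\}$ of $C(\Rh)^2$ misses the open convex set $\{(v,w):v>f-\eta,\ w<h\}$. By the Hahn--Banach theorem, some functional $(v,w)\mapsto\int v\,d\nu-\int w\,d\mu$ vanishes on the subspace and is positive on that set. Then $\nu,\mu\geq0$, equation \eqref{eq:occ} holds, and $\int h\,d\mu\leq\int(f-\eta)d\nu$. Taking $u=1$ shows that $\nu$ and $\lambda\mu$ have the same mass, which we normalize to one. The theorem quoted above now contradicts \eqref{eq:lower}.

For $u$ as in the claim, $u(x)=\Ex\int_0^\infty e^{-\lambda t}(\lambda u-Au)(X_t)dt\leq R_\lambda h(x)=f(x)$. Thus $|u-f|\leq\eta$ and $Au\geq Lf-\lambda\eta$. Both $\|\eta\|$ and $\lambda\|\eta\|_K$ tend to zero as $\lambda\to\infty$.
\end{proof}

The next two lemmas use (M). Put $\mathcal E=\D(L_\Omega)+\big(\D(L)\cap C_0(\Omega)\big)$.

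\begin{lemma}\label{lem:cut}
Assume {\rm(M)}, and let $\psi\in C_c^\infty(\Omega)$. There are a compact $S\subset\Omega$ and a constant $C$ such that every $u\in\D(L)\cup\mathcal E$ satisfies $\psi u\in\D(L)$ and
\[
\|\psi u\|_L\leq C\big(\|u\|+\|L^\sharp u\|_S\big).
\]
\end{lemma}

\begin{proof}
By the closed graph theorem, $\|\psi w\|_L\leq C_\psi\|w\|_L$ for $w\in\D(L)$. Take $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\supp\psi$, and let $S=\supp\chi$. Given $u\in\D(L)$, choose any
\[
M>\|u\|+\|Lu\|_S+2\|u\|\,\|L\chi\|,
\]
and put $\sigma(r)=\max(-M,\min(r,M))$. For $k>0$, the map $w\mapsto R_{1+k}[kw+\sigma(k(u-w))]$ is a strict contraction on $C_0(\Rd)$. Its fixed point $w=w_k$ solves
\[
w-Lw=\sigma(k(u-w)).
\]
The positive maximum principle gives $\|w\|\leq\|u\|$, and hence $\|w\|_L\leq3M$.

Suppose that $u-w>M/k$ somewhere on $\supp\psi$. Then $u-w+2\|u\|\chi$ attains a maximum greater than $2\|u\|+M/k$ at some point $x$. Necessarily $\chi(x)>0$ and $u(x)-w(x)>M/k$. The maximum principle yields
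\[
M=w(x)-Lw(x)\leq w(x)-Lu(x)-2\|u\|L\chi(x)<M,
\]
a contradiction. By symmetry, $|u-w_k|\leq M/k$ on $\supp\psi$. Letting $k\to\infty$ in $\|P_t(\psi w_k)-\psi w_k\|\leq3C_\psi Mt$, and then $t\searrow0$, gives $\|L(\psi u)\|\leq3C_\psi M$. This proves the estimate on $\D(L)$. For $u\in\mathcal E$, apply it to the approximations from Theorem \ref{thm:local} (3) and to their differences, and use that $L$ is closed.
\end{proof}

\begin{lemma}\label{lem:extend}
Assume {\rm(M)}, and let $\Omega$ be admissible. For every $e\in\D(L)\cap C_0(\Omega)$ and compact $K\subset\Omega$, there is $f\in\D(L_\Omega)$ with $f=e$ on $K$ and $\|f\|+\|L_\Omega f\|\leq2\|e\|_L$.
\end{lemma}

\begin{proof}
Let $f_1=\lambda R_\lambda^\Omega e\in\D(L_\Omega)$. Dynkin's formula gives $e=R_\lambda^\Omega(\lambda e-Le)$, so $L_\Omega f_1=\lambda R_\lambda^\Omega Le$ and $\|f_1\|+\|L_\Omega f_1\|\leq\|e\|_L$. As $\lambda\to\infty$, we have $f_1\to e$ uniformly and, by \eqref{eq:exit}, $L_\Omega f_1\to Le$ uniformly on compacta in $\Omega$. Take $\psi\in C_c^\infty(\Omega)$ equal to one on $K$. By Lemma \ref{lem:cut}, for large $\lambda$ the function $e_1=\psi(e-f_1)\in\D(L)\cap C_0(\Omega)$ satisfies $\|e_1\|_L\leq\frac12\|e\|_L$. Also $e=f_1+e_1$ on $K$. Repeat with $e_1$ in place of $e$ to obtain $f_2$, and so on. Then $f=\sum f_n$ has the required properties.
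\end{proof}

We can now prove the main result. Parts (1) and (3) contain \cite[Theorem 2.7]{BLM}.

\begin{theorem}\label{thm:main}
Let $X$ be a Feller process with $C_c^\infty(\Rd)\subset\D(L)$, let $\Omega\subset\Rd$ be any open set, and let $f,g\in C_0(\Omega)$.
\begin{enumerate}
\item Suppose that for every compact $K\subset\Omega$ and $\eps>0$ there are $f_\pm\in C_0^2(\Omega)$ with $\|f_\pm-f\|\leq\eps$ such that $L^pf_+\geq g-\eps$ and $L^pf_-\leq g+\eps$ on $K$. Then $f\in\D(L_\Omega)$ and $L_\Omega f=g$.
\end{enumerate}
Conversely, suppose that $f\in\D(L_\Omega)$ and $L_\Omega f=g$.
\begin{enumerate}\setcounter{enumi}{1}
\item Under {\rm(U)}, for every continuous $\eps:\Omega\to(0,\infty)$ there are $f_\pm\in C_0^\infty(\Omega)$ with
\[
|f_\pm-f|\leq\eps,\qquad L^pf_+\geq g-\eps,\qquad L^pf_-\leq g+\eps\qquad\text{on all of }\Omega .
\]
\item Under {\rm(C)}, there are $f_n\in C_c^\infty(\Omega)$ with $f_n\to f$ uniformly and $L^pf_n\to g$ uniformly on compacta in $\Omega$.
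\item Under {\rm(C)} and {\rm(M)}, there are $f_n\in C_0^\infty(\Omega)$ with $f_n\to f$ and $L^pf_n\to g$ uniformly on $\Omega$. If $\Omega$ is admissible, then $C^\infty(\Omega)\cap\D(L_\Omega)$ is a core for $L_\Omega$.
\end{enumerate}
Moreover, the conclusion of {\rm(2)} holds for all $\Omega$ and $f$ only if {\rm(U)} holds, and that of {\rm(3)} only if {\rm(C)} holds.
\end{theorem}

\begin{proof}
To prove (1), let $Y$ be any solution of the martingale problem and $\tau$ its exit time from an open set $U\subset\subset\Omega$. By the approximation after \eqref{eq:C2}, $u(Y_{t\wedge\tau})-\int_0^{t\wedge\tau}L^pu(Y_s)ds$ is a martingale for every $u\in C_0^2(\Omega)$. Take $u=f_\pm$ with $K=\bar U$, and let $\eps\to0$. Then
\begin{equation}\label{eq:mart}
f(Y_{t\wedge\tau})-\int_0^{t\wedge\tau}g(Y_s)\,ds
\end{equation}
is both a submartingale and a supermartingale. For $Y=X$, this is Theorem \ref{thm:local} (4).

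To prove (2), it suffices to construct $f_+$, and we may assume that $\eps\in C_0(\Omega)$. Choose $\theta_k\in C_c^\infty(\Omega)$ with $0\leq\theta_k\leq1$, such that the supports $S_k$ are locally finite in $\Omega$ and the sets $\{\theta_k=1\}$ cover $\Omega$. Choose $a_k>0$ with $a_k(1+\|L\theta_k\|)\leq\min_{S_k}\eps$. By Theorem \ref{thm:local} (3) and Lemma \ref{lem:sub}, after subtracting a small constant, there is $u_k\in\A$ with
\[
f-a_k/3\leq u_k\leq f\ \text{ on }\Rh,\qquad Au_k\geq g-a_k\ \text{ on }S_k .
\]
Then $v_k=u_k+a_k\theta_k$ satisfies $Av_k\geq g-\eps$ on $S_k$. Let $\xi_k$ be independent random variables with smooth densities supported in $[-a_k/3,0]$. Define
\[
f_+(x)=\E\sup_k\big(v_k(x)+\xi_k\big),\qquad x\in\Omega,
\]
and $f_+=0$ elsewhere. The function $v_k+\xi_k$ is at most $f$ off $S_k$, at most $f+\eps$ on $S_k$, and greater than $f$ where $\theta_k=1$. Hence $f\leq f_+\leq f+\eps$, and the supremum at $x$ is attained, only at indices $k$ with $x\in S_k$. Locally, therefore, $f_+$ is a mollified maximum of finitely many $v_k$. So $f_+\in C_0^\infty(\Omega)$.

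Fix $x\in\Omega$, and let $J$ be the least (random) maximizing index at $x$. The function $v=\E[v_J+\xi_J]\in\A$ satisfies $v\leq f_+$ on $\Rh$, with equality at $x$. Thus $L^pf_+(x)\geq L^pv(x)$ by \eqref{PDO}. Since $v(\infty)\leq0$, we have $L^pv=Av-c\,v(\infty)\geq Av$. Hence
\[
L^pf_+(x)\geq\sum_k\p(J=k)Av_k(x)\geq g(x)-\eps(x).
\]

For (3) we follow \cite{BLM}. Theorem \ref{thm:local} (3) and (C) give $u_n\in C_c^\infty(\Rd)$ with $u_n\to f$ uniformly and $Lu_n\to g$ uniformly on compacta in $\Omega$. Take $\psi_n\in C_c^\infty(\Omega)$ with $0\leq\psi_n\leq1$, eventually equal to one on each compact subset of $\Omega$. Then $\|(1-\psi_n)u_n\|\to0$, and \eqref{eq:C2} shows that $f_n=\psi_nu_n$ works.

To prove (4), first note that any $w\in\D(L)$ with compact support in an open set $W$ is a graph norm limit of functions in $C_c^\infty(W)$. Indeed, take $u_n\to w$ as in (C), and $\chi\in C_c^\infty(W)$ equal to one on $\supp w$. Then $\|\chi(u_n-w)\|_L\to0$ by Lemma \ref{lem:cut}.

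Fix $\eps>0$, and exhaust $\Omega$ by compact sets $K_n$, each in the interior of the next, with $K_0=\emptyset$. Put $F_0=f$, and suppose that $F_n\in\mathcal E$ is smooth on an open set $W_n\supset K_n$. Choose $\psi\in C_c^\infty(\Omega\setminus K_n)$ equal to one near $K_{n+1}\setminus W_n$. By Lemma \ref{lem:cut}, $\psi F_n\in\D(L)$. So there is $v\in C_c^\infty(\Omega\setminus K_n)$ such that $e_n=v-\psi F_n$ satisfies $\|e_n\|_L\leq2^{-n-2}\eps$. The function
\[
F_{n+1}=F_n+e_n=(1-\psi)F_n+v\in\mathcal E
\]
is smooth near $K_{n+1}$ and equals $F_n$ on $K_n$. Hence $F=f+\sum e_n$ belongs to $C_0^\infty(\Omega)$, and $L^pF=L^\sharp F=g+\sum Le_n$ on $\Omega$. This gives $\|F-f\|+\|L^pF-g\|_\Omega\leq\eps$. If $\Omega$ is admissible, then at each step use Lemma \ref{lem:extend} to replace $e_n$ by an element of $\D(L_\Omega)$ that agrees with it on $K_{n+2}$. The series then converges in the graph norm of $L_\Omega$, so $F\in\D(L_\Omega)$, with the same estimate.

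For the last assertion take $\Omega=\Rd$, so that $L_\Omega=L$. The conclusion of (3) is then (C). The conclusion of (2) makes \eqref{eq:mart} a martingale for every $f\in\D(L)$ and $g=Lf$. Thus $Y$ solves the stopped martingale problem for the full generator $L$. That problem has a unique solution \cite[Theorems 4.4.1 and 4.6.1]{EK}, which gives (U).
\end{proof}

The last argument also shows that (C) implies (U). Part (2) turns admissibility into a condition on the formula \eqref{PDO} alone.

\begin{corollary}\label{cor:barrier}
If some $w\in C_0^2(\Omega)$ satisfies $w>0$ and $L^pw\leq w$ on $\Omega$, then $\Omega$ is admissible. Under {\rm(U)} the converse holds, with $w\in C_0^\infty(\Omega)$.
\end{corollary}

\begin{proof}
Given $w$, the process $e^{-t}w(X_t)$ stopped on leaving $U\subset\subset\Omega$ is a supermartingale. Stop it at $T_K$ and let $U\uparrow\Omega$ to get $h_K\leq w/\min_Kw$. Conversely, take a strictly positive $g\in C_0(\Omega)$, and apply Theorem \ref{thm:main} (2) to $f=R_1^\Omega g$ with $\eps=\frac12\min(f,g)$. Then $w=f_-$ is positive, and $L^pw\leq f-g+\eps\leq f-\eps\leq w$.
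\end{proof}

K\"uhn \cite{Kuhn} showed that the domain of a L\'evy generator is an algebra when the exponent satisfies a sector condition and grows like $|\xi|^\alpha$. The reverse Poincar\'e inequality, obtained by the standard argument of \cite[Section 4.7]{BGL}, removes these assumptions.

\begin{proposition}\label{prop:Levy}
For every L\'evy process, $\D(L)$ is an algebra, and {\rm(U)}, {\rm(C)} and {\rm(M)} all hold.
\end{proposition}

\begin{proof}
The space $C_c^\infty(\Rd)$ is a core \cite[Theorem 31.5]{Sato}, so (C) and (U) hold. For smooth functions whose derivatives of all orders are in $C_0(\Rd)$, put
\begin{align*}
\Gamma(u,v)&=L(uv)-uLv-vLu\\
&=2\nabla u\cdot Q\nabla v+\int(u(\cdot+y)-u)(v(\cdot+y)-v)\,N(dy),
\end{align*}
and $\Gamma(u)=\Gamma(u,u)$. Since $P_s$ is an average of translations, Jensen's inequality gives $\Gamma(P_su)\leq P_s\Gamma(u)$. Hence
\[
t\,\Gamma(P_tu)\leq\int_0^tP_s\Gamma(P_{t-s}u)\,ds=P_t(u^2)-(P_tu)^2\leq\|u\|^2 .
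\]
Applying Minkowski's inequality to $u=\int_0^\infty e^{-t}P_t(u-Lu)dt$ yields $\Gamma(u)\leq\pi\|u\|_L^2$. Therefore $\|uv\|_L\leq(1+\pi)\|u\|_L\|v\|_L$ on the core, and multiplication extends to $\D(L)$.
\end{proof}

\section{Well-posedness of fractional Cauchy problems}\label{sec3}
Let $0<\beta\leq1$ and $\mathbb I^\beta v(t)=\Gamma(\beta)^{-1}\int_0^t(t-s)^{\beta-1}v(s)ds$, with $\mathbb I^0v=v$. The Caputo derivative is $\partial_t^\beta v=\frac{d}{dt}\mathbb I^{1-\beta}(v-v(0))$. A \emph{mild solution} of
\begin{equation}\label{eq:FCP}
\partial_t^\beta v=L_\Omega v,\qquad v(0)=f\in C_0(\Omega),
\end{equation}
is a bounded continuous function $v:[0,\infty)\to C_0(\Omega)$ such that $\mathbb I^\beta v(t)\in\D(L_\Omega)$ and $v(t)=f+L_\Omega\mathbb I^\beta v(t)$ for all $t$.

Let $E_t$ be the inverse of a standard $\beta$-stable subordinator independent of $X$, with $E_t=t$ if $\beta=1$. Then $E_t$ has the law of $t^\beta E_1$, and
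\begin{equation}\label{eq:Et}
\int_0^\infty e^{-st}\,\p(E_t\in dw)\,dt=s^{\beta-1}e^{-ws^\beta}dw .
\end{equation}
The existence part of the next theorem is the subordination principle of Baeumer and Meerschaert \cite{BM}, which Theorem \ref{thm:Feller} allows us to apply.

\begin{theorem}\label{thm:frac}
Let $\Omega$ be any open set and $0<\beta\leq1$. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is admissible;
\item problem \eqref{eq:FCP} has a mild solution for every $f\in C_0(\Omega)$;
\item problem \eqref{eq:FCP} has a mild solution for one strictly positive $f\in C_0(\Omega)$.
\end{enumerate}
Whenever a mild solution exists, it is given by
\begin{equation}\label{eq:sol}
v(x,t)=\Ex[f(X_{E_t});E_t<\tau_\Omega],
\end{equation}
so it is unique and $\|v(t)\|\leq\|f\|$. If $\Omega$ is admissible and $f\in\D(L_\Omega)$, then $v(t)\in\D(L_\Omega)$ and \eqref{eq:FCP} holds in $C_0(\Omega)$.
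\end{theorem}

\begin{proof}
Let $v_0(t)=\E[P^\Omega_{E_t}f]$ be the right side of \eqref{eq:sol}. It is norm continuous in $t$ by \eqref{eq:compare}, and by \eqref{eq:Et} its Laplace transform is $s^{\beta-1}R^\Omega_{s^\beta}f$. Let $v$ be a mild solution, with Laplace transform $\tilde v$. Since $L_\Omega$ is closed, $(s^\beta-L_\Omega)\tilde v(s)=s^{\beta-1}f$. By \eqref{eq:res}, $\tilde v(s)=s^{\beta-1}R^\Omega_{s^\beta}f$, and so $v=v_0$. Also $R_1^\Omega f=\tilde v(1)\in C_0(\Omega)$. Hence (3) implies (1) by Theorem \ref{thm:Feller}. Clearly (2) implies (3).

Under (1), $v_0$ takes values in $C_0(\Omega)$. Moreover $\mathbb I^\beta v_0=R_1^\Omega(\mathbb I^\beta v_0-v_0+f)$, because both sides have Laplace transform $s^{-1}R^\Omega_{s^\beta}f$. This says that $v_0$ is a mild solution. If $f\in\D(L_\Omega)$, then $L_\Omega v_0(t)=\E[P^\Omega_{E_t}L_\Omega f]$ is continuous in $t$, and $v_0=f+\mathbb I^\beta L_\Omega v_0$. Apply $\mathbb I^{1-\beta}$ to $v_0-f$ and differentiate to get \eqref{eq:FCP}.
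\end{proof}

Under (U), therefore, the problem is well posed if and only if there is a positive $w\in C_0^2(\Omega)$ with $L^pw\leq w$.

\section{Applications and counterexamples}\label{sec4}
We first apply the results to L\'evy processes and to fractional diffusion with variable coefficients. Then we show that (C) cannot be replaced by (U) in Theorem \ref{thm:main} (3), and that (M) cannot be dropped from part (4).

\begin{example}
Let $X$ be a L\'evy process whose one-dimensional projections all have unbounded variation. Each projection enters both open half-lines immediately \cite[Theorem 47.1]{Sato}. By Remark \ref{rem:regular}, every convex open set is admissible. Hence \eqref{eq:FCP} is well posed there, and smooth functions form a core for $L_\Omega$, whether or not $X_t$ has a density.

Regularity of $\Omega$ is not sufficient in general. Let $X$ be horizontal Brownian motion in the plane, and let $\Omega=\big((0,2)\times(-1,0)\big)\cup\big((0,1)\times(-1,1)\big)$. Every boundary point is regular for $\R^2\setminus\Omega$. For $K=\{\frac12\}\times[-\frac12,\frac12]$, however, $h_K(\frac32,y)$ is a positive constant on $-\frac12<y<0$. So $\Omega$ is not admissible, and \eqref{eq:FCP} has no mild solution for any strictly positive $f$.
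\end{example}

\begin{example}
Let $1<\alpha<2$ and $\Omega=(\ell,r)$, and consider
\begin{equation}\label{eq:MT}
\partial_t^\beta v=a(x)\,\mathbb D^\alpha_{[\ell,x]}v+b(x)\,\mathbb D^\alpha_{[x,r]}v,
\end{equation}
with Riemann--Liouville derivatives in space. Suppose that $a,b\geq0$, and that $a^{1/\alpha}$ and $b^{1/\alpha}$ are Lipschitz on the bounded interval $[\ell,r]$. They may vanish together, at the boundary or inside. We claim that \eqref{eq:MT} is well posed in $C_0(\Omega)$.

Extend $a^{1/\alpha}$ and $b^{1/\alpha}$ to bounded nonnegative Lipschitz functions on $\R$. Let $Z^1,Z^2$ be independent centered stable processes with L\'evy measure $y^{-1-\alpha}dy/\Gamma(-\alpha)$ on $y>0$. The solution of
\[
dX_t=-a(X_{t-})^{1/\alpha}dZ_t^1+b(X_{t-})^{1/\alpha}dZ_t^2
\]
is a Feller process with $C_c^\infty(\R)\subset\D(L)$ \cite{SS}, and its martingale problem is well posed \cite{Kurtz}. Here $L^p=aG_-+bG_+$, where
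\[
G_\pm f(x)=\int_0^\infty\big[f(x\pm y)-f(x)\mp yf'(x)\big]\frac{dy}{\Gamma(-\alpha)y^{1+\alpha}} .
\]
On $C_0^2(\Omega)$ this is the operator in \eqref{eq:MT}, by the computation in \cite[Theorem 4.3]{BLM}. So parts (1) and (2) of Theorem \ref{thm:main} describe $L_\Omega$ in terms of that operator alone.

Let $w_1=(x-\ell)_+^{\alpha-1}$ and $w_2=(r-x)_+^{\alpha-1}$. On $\Omega$ we have $G_-w_1=\mathbb D^\alpha_{[\ell,x]}w_1=0$, and $G_+w_1\leq0$ by concavity. Thus $L^pw_1\leq0$, and likewise $L^pw_2\leq0$. Put $w=w_1w_2/(w_1+w_2)\in C_0^2(\Omega)$. The function $st/(s+t)$ is concave, increasing and homogeneous of degree one. So for each $x\in\Omega$ there are $c_1,c_2\geq0$ with $w\leq c_1w_1+c_2w_2$ on $\R$ and equality at $x$. Hence $L^pw\leq0$ on $\Omega$. Corollary \ref{cor:barrier} and Theorem \ref{thm:frac} prove the claim.

This covers the test problem of Meerschaert and Tadjeran \cite{MT}, where $\alpha=1.8$, $\Omega=(0,2)$, $a(x)=\Gamma(1.2)x^{1.8}$ and $b(x)=a(2-x)$. Its forcing term is removed by subtracting the known exact solution. Well-posedness of that problem was left open in \cite[Example 4.9]{BLM}.
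\end{example}

It is asked in \cite[Remark 2.8]{BLM} whether \eqref{PDO} computes $L_\Omega f$ for every $f\in\D(L_\Omega)$. The next theorem determines the pure jump L\'evy processes for which the integral in \eqref{PDO} converges on the whole domain, even if any vector is allowed in place of the gradient.

\begin{theorem}\label{thm:pointwise}
Let $X$ be a L\'evy process with $Q=0$, let $\Omega$ be admissible, and let $x\in\Omega$. The following are equivalent:
\begin{enumerate}
\item for every $f\in\D(L_\Omega)$ there is $p\in\Rd$ with $\int_{B_1}|f(x+y)-f(x)-p\cdot y|\,N(dy)<\infty$;
\item $\int_{B_1}|y|\,N(dy)<\infty$ and $N(\Rd\setminus\R b)<\infty$, where $b=l-\int_{B_1}y\,N(dy)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Levy} and Lemmas \ref{lem:cut} and \ref{lem:extend}, $\D(L_\Omega)$ and $\D(L)$ have the same germs at $x$. So we may take $\Omega=\Rd$ and $x=0$.

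Assume (1), and let $H=\{p:\int_{B_1}|p\cdot y|N(dy)<\infty\}$. For each $u\in\D(L)$ there is a unique $p(u)\in H^\perp$ such that $Tu(y)=u(y)-u(0)-p(u)\cdot y$ lies in $L^1(B_1,N)$. The linear map $u\mapsto(p(u),Tu)$ has a closed graph, so it is bounded. The space $\D(L)$ is isomorphic to $C_0(\Rd)$, which is complemented in $C(\Rh)$. Every bounded operator from $C(\Rh)$ into an $L^1$ space is weakly compact \cite[IV.8.6 and VI.7.6]{DS}. On a relatively weakly compact subset of $L^1$, the integrals of the absolute values over a sequence of sets decreasing to $\emptyset$ tend to zero uniformly \cite[IV.8.9--10]{DS}. Hence for some $0<r<1$,
\[
\int_{|y|<r}|Tu|\,dN\leq\tfrac12\|u\|_L,\qquad u\in\D(L).
\]
For $u\in C_c^\infty(\Rd)$, the vector $p(u)$ is the projection of $\nabla u(0)$ onto $H^\perp$. So there is a fixed vector $b'$ such that
\[
Lu(0)=b'\cdot\nabla u(0)+\int_{|y|<r}Tu\,dN+\int_{|y|\geq r}(u(y)-u(0))\,N(dy).
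\]
Applying this to all translates of $u$ gives $\|u\|_L\leq C(\|u\|+\|b'\cdot\nabla u\|)$. In particular,
\begin{equation}\label{eq:Nbound}
\int u\,dN=Lu(0)\leq C\big(\|u\|+\|b'\cdot\nabla u\|\big),\qquad u\in C_c^\infty(\Rd\setminus\{0\}).
\end{equation}
Take nonnegative $u_n$ of this kind, bounded in $C^1$, that converge to $|y|$ on $B_1$. Fatou's lemma gives $\int_{B_1}|y|N(dy)<\infty$. Hence $H=\Rd$ and $b'=b$. Next take $u_n=\chi\rho_n$ in \eqref{eq:Nbound}, where $\chi\geq I_{B_1}$ is a test function, and the smooth functions $0\leq\rho_n\leq1$ are constant in the direction $b$, vanish near $\R b$, and tend to one off $\R b$. This gives $N(B_1\setminus\R b)<\infty$, and (2) follows.

Assume (2), and let $u\in C_c^\infty(\Rd)$. Separating the small jumps along $\R b$ from the rest gives
\[
\sup_z\int|u(z+y)-u(z)|\,N(dy)\leq\tfrac12\|b\cdot\nabla u\|+C\|u\| .
\]
Since $Lu=b\cdot\nabla u+\int(u(\cdot+y)-u)N(dy)$, the right side is at most $C'\|u\|_L$. By Fatou's lemma this bound extends from the core to $\D(L)$. So (1) holds with $p=0$.
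\end{proof}

Thus the answer is negative for every stable process of index $1\leq\alpha<2$. For the stable operators in \cite[Examples 4.2 and 4.11]{BLM}, the formula does survive as a principal value. This is known for the fractional Laplacian on $\Rd$; see Kwa\'snicki \cite{Kw}.

\begin{proposition}
Let $X$ be a nondegenerate stable L\'evy process of index $1<\alpha<2$, with $a=\E^0X_1$, and let $\Omega$ be open. Every $f\in\D(L_\Omega)$ is in $C^1(\Omega)$, and for $x\in\Omega$
\[
L_\Omega f(x)=a\cdot\nabla f(x)+\lim_{r\searrow0}\int_{|y|>r}\big(f(x+y)-f(x)-y\cdot\nabla f(x)\big)N(dy).
\]
\end{proposition}

\begin{proof}
If $a=0$, then $\|\nabla^jP_tu\|\leq Ct^{-j/\alpha}\|u\|$ for $j=1,2$, by \cite[Example 1.5]{SSW}, scaling and the semigroup property. Hence $\|\nabla u\|\leq C\lambda^{1/\alpha-1}\|\lambda u-Lu\|$. So $\D(L)\subset C^1(\Rd)$, and adding a drift gives an equivalent graph norm. We may therefore assume $a=0$.

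Write $L_r$ for the truncated integral. For $u\in C_c^\infty(\Rd)$ we have $u-P_1u=-\int_0^1P_tLu\,dt$ and $\nabla^2P_1u=-\int_1^\infty\nabla^2P_tLu\,dt$. Thus $\|u-P_1u\|_{C^1}+\|\nabla^2P_1u\|\leq C\|Lu\|$. The identity
\[
L_1u=L_1(u-P_1u)+P_1Lu-(L-L_1)P_1u
\]
gives $\|L_1u\|\leq C\|Lu\|$, and scaling gives $\|L_ru\|\leq C\|Lu\|$ for all $r>0$. Since $L_ru\to Lu$ uniformly on the core, the same holds on $\D(L)$. Finally write $f=\psi f+(1-\psi)f$, where $\psi\in C_c^\infty(\Omega)$ equals one near $x$. The first term is in $\D(L)$ by Lemma \ref{lem:cut}, and for the second term $L^\sharp=L^p$ at $x$.
\end{proof}

\begin{example}\label{ex:nocore}
Here is a Feller process on $\R$ whose martingale problem is well posed, but for which (C) fails. In particular, well-posedness does not force the test functions to be a core, contrary to an assertion in \cite{SW}.

Let $y_k=10^{-k}$ and $I_k^\pm=\pm(\frac12y_k,\frac32y_k)$, and put
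\[
\kappa(y)=\sum_{k\geq1}4^k\Big(1-2\big||y|/y_k-1\big|\Big)_+,\qquad c_k=3^k\prod_{j=1}^k(1+4^{-j}).
\]
Note that $c_k/3^k$ increases to a finite limit. From $y\in I_k^\pm$, $k\geq1$, the process jumps at rate $\kappa(y)$, to $\pm y_{k-1}$ with probability $\frac13$ and to $2y_k$ with probability $\frac23$. All other points are absorbing.

A path starting in $I_k^\pm$ makes at most $k$ jumps. Conditioning on the first jump shows that $P_tf$ is continuous off the origin. The path reaches $\{|y|\geq y_j\}$, $j<k$, with probability $3^{j-k}$, which gives continuity at the origin. So the process is Feller. By \cite[Theorem 1.33]{BSW}, $\D(L)$ consists of the $u\in C_0(\R)$ with $L^\sharp u\in C_0(\R)$. It contains $C_c^\infty(\R)$, because $4^ky_{k-1}\to0$.

On $\{|y|>y_k/4\}$, the operator $L$ agrees with a bounded generator, and $X$ never leaves this set. So the martingale problem has a unique solution from each $y\neq0$. For $j<n$, choose a nonnegative $w\in\A$ such that
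\begin{gather*}
w=1\text{ on }\{|y|\geq\tfrac12y_j\},\qquad w=3^{j-n}\text{ on }\{|y|\leq\tfrac32y_n\},\\
w=3^{j-k}\text{ on }I_k^\pm\quad\text{and}\quad w(2y_k)=0\qquad\text{for }j<k\leq n .
\end{gather*}
Then $Aw=0$. So a solution starting at $0$ reaches $\{|y|\geq y_j\}$ with probability at most $3^{j-n}$. Letting $n\to\infty$ shows that it stays at $0$. Thus the martingale problem is well posed.

For $u\in\D(L)$ put $J_k=3^k(u(y_k)-u(-y_k))$. Then
\[
J_{k-1}-J_k=(3/4)^k\big(Lu(y_k)-Lu(-y_k)\big).
\]
Hence $\Lambda(u)=\lim J_k$ exists, and $|\Lambda(u)|\leq2\|u\|+6\|Lu\|_{[-1,1]}$. Clearly $\Lambda$ vanishes on $C_c^\infty(\R)$. Take $u=R_1g$, where $g\in C_c(\frac12,2)$ and $g(1)=1$. Then $u(y_k)=1/c_k$ and $u(-y_k)=0$, so $\Lambda(u)>0$. Therefore (C) fails.
\end{example}

\begin{example}\label{ex:nouniform}
Finally we construct a Feller process on $\R^3$ with core $C_c^\infty(\R^3)$, and a bounded admissible domain, for which both conclusions of Theorem \ref{thm:main} (4) fail. Keep the notation of Example \ref{ex:nocore}, and write points as $(z,y)\in\mathbb C\times\R$. Let $\delta_k=3^{-k}$ and
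\[
\eta_k(z)=\min\Big\{1,\ \big||z|-1\big|\,(\tfrac12-\re z)_++(\delta_k-|z-1|)_+\Big\}.
\]
From $(z,y)$ the process jumps at rate $\kappa(y)$ to one of three equally likely points:
\[
\begin{array}{llll}
(z,y_{k-1}),&(e^{i\delta_k}z,2y_k),&(e^{-i\delta_k}z,-2y_k)&\quad\text{if }y\in I_k^+,\\[2pt]
(z,-y_{k-1}),&(z,(2+\eta_k(z))y_k),&(z,-2y_k)&\quad\text{if }y\in I_k^- .
\end{array}
\]
Call these jump laws $\Pi_k^\pm(z,\cdot)$. The modulus $|z|$ is conserved, and a path is absorbed after its first rotation. So the process is Feller, as before. For $u\in C_c^\infty(\R^3)$ we have $|L^\sharp u|\leq C4^k(y_{k-1}+\delta_k^2)\to0$ on $\mathbb C\times I_k^\pm$. Hence $C_c^\infty(\R^3)\subset\D(L)$.

To see that $C_c^\infty(\R^3)$ is a core, let $\mu$ be a finite signed measure that annihilates $(1-L)C_c^\infty(\R^3)$. We must show that $\mu=0$. Let $m_k^\pm$ be the $z$-marginal of $\kappa\mu$ restricted to $\mathbb C\times I_k^\pm$. On $\{y\neq0\}$ we have
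\begin{equation}\label{eq:balance}
(1+\kappa)\mu=\sum_{k\geq1,\ \pm}\int\Pi_k^\pm(z,\cdot)\,m_k^\pm(dz).
\end{equation}
On $\mathbb C\times I_k^\pm$, this shows that $\mu$ is carried by $y=\pm y_k$ and that $m_{k+1}^\pm=3(1+4^{-k})m_k^\pm$. So $m_k^\pm=c_{k-1}m^\pm$, where $m^\pm=m_1^\pm$. Let $\rho_k$ denote rotation by $-\delta_k$. On the plane $y=-2y_k$, equation \eqref{eq:balance} gives $\mu=\frac13c_{k-1}(\rho_km^++m^-)$. Since $\mu$ is finite,
\[
\|\rho_km^++m^-\|=o(\delta_k)
\]
in total variation. Passing to the weak limit gives $m^-=-m^+$. Then $\|\rho_km^+-m^+\|=o(\delta_k)$, and composing $O(1/\delta_k)$ rotations shows that $m^+$ is rotation invariant.

On the slab $2y_k<y\leq3y_k$, the measure $\mu$ has total variation $\frac13c_{k-1}|m^-|(\eta_k>0)$. Hence $|m^-|(\eta_k>0)=o(\delta_k)$. But $\{\eta_k>0\}$ contains the origin and at least a fraction $\delta_k/\pi$ of every circle centered there. So $m^\pm=0$. By \eqref{eq:balance}, $\mu$ is carried by $\{y=0\}$. There $Lu=0$, and therefore $\mu=0$.

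Now let $\Omega=\{|z|<2,\ |y|<2\}\setminus Z$, where
\[
Z=\{(1,0)\}\cup\bigcup_{k\geq1}\{|z-1|\leq\delta_k\}\times[2y_k,3y_k].
\]
This is a bounded domain, and the process never enters it from outside. So $P_t^\Omega=P_t$ on $C_0(\Omega)$, and $\Omega$ is admissible. For a function $u$ and $|r-1|<\frac12$, write
\[
[u]_{k,r}=\int_0^{2\pi}\big(u(re^{i\theta},y_k)-u(re^{i\theta},-y_k)\big)d\theta .
\]
If $u\in C_0(\Omega)$ and $L^\sharp u$ is bounded on $\Omega$, define
\[
\Lambda_r(u)=[u]_{0,r}-\sum_{k\geq1}(3/4)^k[L^\sharp u]_{k,r}.
\]
This is continuous in $r$, and $|\Lambda_r(u)|\leq C(\|u\|+\|L^\sharp u\|_\Omega)$. The rotations disappear on integrating over $\theta$, and the sum telescopes to
\begin{equation}\label{eq:tele}
\Lambda_r(u)=\lim_{n\to\infty}\Big(3^n[u]_{n,r}-\sum_{k=1}^n3^{k-1}\int_0^{2\pi}d_k(re^{i\theta})\,d\theta\Big),
\end{equation}
where $d_k(z)=u(z,2y_k)-u(z,(2+\eta_k(z))y_k)$.

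Suppose in addition that $u\in C^1(\Omega)$, and let $r\neq1$. The circle $\{|z|=r,\ y=0\}$ lies in $\Omega$, so $3^n[u]_{n,r}\to0$. If $\re z\geq\frac12$, then $d_k(z)=0$, because either $\eta_k(z)=0$ or both points lie in $Z$. On the compact set $\{|z|\leq\frac32,\ \re z\leq\frac12,\ |y|\leq1\}\subset\Omega$, the function $u$ is Lipschitz. Hence $|d_k(re^{i\theta})|\leq C|r-1|y_k$, with $C$ independent of $r$ and $k$. So $|\Lambda_r(u)|\leq C|r-1|$, and by continuity $\Lambda_1(u)=0$.

On the other hand, let $g\in C_c(\Omega)$ be supported in $\{y>\frac12\}$ and equal to one on $\{|z|=1,\ y=1\}$. For $f=R_1g\in\D(L_\Omega)$ we have $d_k=0$ and $[f]_{n,1}=2\pi/c_n$. By \eqref{eq:tele}, $\Lambda_1(f)>0$. So no sequence $f_n\in C_0^2(\Omega)$ has $f_n\to f$ and $L^pf_n\to L_\Omega f$ uniformly on $\Omega$.
\end{example}

\begin{remark}
The process in Example \ref{ex:nouniform} is not strong Feller. We do not know whether (M) can be dropped from Theorem \ref{thm:main} (4) for doubly Feller processes.
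\end{remark}

\end{document}
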